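\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\phi}{\varphi}

\title{Envy-Free Ride Allocation on a Line: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Passengers with destinations on a line are to be divided among taxis of limited capacity, and each fare is shared by the Shapley value.
Amano, Igarashi, Kawase, Makino, and Ono proved that an envy-free allocation can be found efficiently, if there is one, when there are few taxis, at most four seats per taxi, or few distinct destinations.
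We give a short, self-contained proof of this theorem, with a better running time in each case.
The first two cases follow from a single left-to-right sweep.
The third follows from a single rule: a group of passengers that is overloaded or envied gets one more taxi.
We also show that fixed-parameter tractability in the third case already follows from exhaustive search, because an integer has few divisors.
\end{abstract}

\section{Introduction}
Ten colleagues leave a dinner and find five four-seat taxis waiting.
Six of them live four kilometres down the road, and the other four live one kilometre further.
Suppose that each of these two groups takes one taxi.
The first group does not fit, so it takes a second taxi and splits evenly.
Its members now pay $4/3$ each and envy the other group, in whose taxi they would pay $1$.
So the other group takes a second taxi too.
Its members now pay $5/2$ each and envy the first group, with whom they would pay $4/3+1$.
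The first group takes a third taxi, everybody rides in a pair, and no envy remains.

This is an instance of the \emph{fair ride allocation} problem of \citet{AIKMO}.
An envy-free allocation need not exist, and their main result is that one can be found, or shown not to exist, efficiently in three cases.
Their proof uses three algorithms and twelve lemmas.
Its longest part characterizes the possible vectors of coalition sizes and shows that the envy-free ones form a semilattice.
We shall see that the naive procedure of the ten colleagues can replace this part.

\smallskip
\noindent{\bf Our contribution}
We reprove all three cases (Theorems 4.6, 4.8, and 4.16 of \citealp{AIKMO}) from the definitions.
For $n$ agents, $k\le n$ taxis, and $p$ distinct destinations, the running times are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Case & Amano et al. & This paper & \\
\midrule
(a) few taxis & $O(n^{3k+2})$ & $O(n^{2k+1})$ & Theorem~\ref{thm:taxis}\\
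(b) capacities at most four & $O(n^6)$ & $O(n^5)$ & Theorem~\ref{thm:capacity}\\
(c) few destinations & $O(p^p n^4)$ & $O(p!\,kn^2)$ & Theorem~\ref{thm:types}\\
\bottomrule
\end{tabular}
\end{center}

The main simplification is in (c).
Instead of choosing coalition sizes, we choose how many taxis each group gets and let the group spread itself over them.
Every choice then produces an allocation, so there is nothing to characterize.
Correctness rests on one observation: with fewer taxis than in a solution, nobody pays more.
One lemma thus replaces five.
If only fixed-parameter tractability is wanted, a count of divisors suffices (Remark~\ref{rem:divisors}).

Cases (a) and (b) share one algorithm and one induction.
The algorithm finds the first stop of each taxi by itself, which removes the conditions on guessed configurations in (a).
In (b), a single inequality replaces the table of split patterns.
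Finally, we include a brief proof of the theorem of Amano et al.\ on stable and socially optimal allocations.
We do not revisit their results on consecutive allocations or on hardness.

\subsection{Related Work}
The payment rule is the value of \citet{Shapley} for the airport game, in the form found by \citet{LO}.
Envy-freeness goes back to \citet{Foley}.

The only earlier proof of the theorem that we know is that of \citet{AIKMO}; all comparisons and theorem numbers refer to its arXiv version.
Several of our ingredients come from that paper, although we cite none of them in place of a proof.
Lemma~\ref{lem:cheapest} is their locality lemma, and its two consequences are their monotonicity lemma and part of their split lemma.
Seating agents greedily by price is their idea, as is the exceptional move for four-seat taxis.
Lemma~\ref{lem:neighbours} merges two of their exchange arguments, and our plans are their star-forests in other words.

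Algorithm~\ref{alg:add} shares with their third algorithm the principle of moving a bound only when every solution forces the move.
This principle is familiar from monotone integer programs \citep{HN}.
Boarding an emptiest taxi is the usual greedy rule for load balancing.
The estimate in Remark~\ref{rem:divisors} is the classical divisor bound \citep[Theorem~315]{HW}, with its standard proof.

\section{Model}
Each agent $a\in[n]=\{1,\dots,n\}$ travels from $0$ to a destination $x_a>0$, her \emph{type}, where $x_1\le\dots\le x_n$.
There are $p$ distinct types.
The $k$ taxis have positive integer capacities $q_1\ge\dots\ge q_k$.
Only the $n$ largest taxis can be needed, so we assume $k\le n$.

An \emph{allocation} assigns every agent to a taxi.
The passengers of a nonempty taxi form a \emph{coalition}.
Taxi $i$ is \emph{overloaded} if it has more than $q_i$ passengers, and an allocation is \emph{feasible} if no taxi is overloaded.
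We identify allocations that differ only by renaming agents of equal type.

The cost of each stretch of road is shared equally by those on board.
That is, $a\in T$ pays $\phi(T,x_a)$, where
\[
\phi(T,x)=\int_0^x\frac{dr}{n_T(r)},\qquad n_T(r)=|\{b\in T: x_b\ge r\}|,\qquad \frac10=\infty .
\]
The \emph{first stop} of a coalition $T$ is $s(T)=\min_{a\in T}x_a$.
The agents who get off there form its \emph{head}, and the others form its \emph{tail}.
Running times count arithmetic operations and comparisons.

\section{Solution concepts}
\noindent{\bf Fairness}:
An agent $a\in T$ \emph{envies} an agent $b$ of another coalition $U$ if she would pay less in the seat of $b$, that is, if
$\phi(U-b+a,x_a)<\phi(T,x_a)$.
We use this definition for infeasible allocations too.
An allocation without envy is \emph{envy-free}, and a feasible envy-free allocation is called a \emph{solution}.

The best agent of $U$ to replace is one in its head, since this maximizes $n_{U-b+a}$ pointwise.
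So one test of cost $O(|U|)$ for each pair $(a,U)$ finds an envied agent if there is one.
This takes $O(n^2)$ time in total.

\medskip
\noindent{\bf Stability and efficiency}:
These notions are needed only in Section~\ref{sec:stable}.
A feasible allocation is \emph{Nash stable} if no agent would pay less after moving to a free seat in another taxi.
It is \emph{strongly swap-stable} if no exchange of two agents lowers the payment of one without raising that of the other.
It is \emph{socially optimal} if no feasible allocation has a smaller sum of payments.

\section{Envy-free allocations}
All three cases start from the fact that every agent rides in a taxi that is cheapest at her destination.

\begin{lemma}\label{lem:cheapest}
Let $T$ and $U$ be distinct coalitions of an envy-free allocation, and let $a\in T$.
Then $\phi(T,x_a)\le\phi(U,x_a)$, strictly if $s(U)<x_a$.
Consequently,
\begin{enumerate}
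\item[\rm(i)] a type that occurs in both $T$ and $U$ is the first stop of both;
\item[\rm(ii)] if $s(T)\le s(U)$, then $|T|\ge|U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ be in the head of $U$.
For $r\le x_a$, replacing $b$ by $a$ leaves $n_U(r)$ unchanged if $r\le s(U)$ and raises it by one otherwise.
Hence $\phi(T,x_a)\le\phi(U-b+a,x_a)\le\phi(U,x_a)$, and the last inequality is strict if $s(U)<x_a$.
For (i), the inequality holds in both directions, so it is strict in neither.
For (ii), take $a$ in the head of $T$ to get $x_a/|T|\le x_a/|U|$.
\end{proof}

Our algorithms test an allocation before they accept it, so we only have to show that they succeed when a solution exists.
For the rest of this section, fix a solution $\cT$ with coalitions $T_1,\dots,T_\ell$.
Let $s_i$, $\mu_i$, and $h_i$ be the first stop, the size, and the head size of $T_i$.
Number the coalitions so that
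\begin{equation}\label{eq:order}
s_1\le\dots\le s_\ell,\qquad\text{and}\qquad h_i\ge h_{i+1}\ \text{ whenever } s_i=s_{i+1}.
\end{equation}
By Lemma~\ref{lem:cheapest}(ii), coalitions with the same first stop have the same size, and $\mu_1\ge\dots\ge\mu_\ell$.
The capacities are nonincreasing as well, so we may assume that $T_i$ rides in taxi $i$.

\subsection{Constant number of taxis}
\begin{theorem}\label{thm:taxis}
In $O(n^{2k+1})$ time, one can find a solution or conclude that there is none.
\end{theorem}

Algorithm~\ref{alg:sweep} rebuilds $\cT$ from the numbers $\mu_i$ and $h_i$.
If $S_i$ is the set of agents seated so far in taxi $i$, the \emph{price} of this taxi at $x$ is
\[
\pi_i(x)=\int_0^x\frac{dr}{\mu_i-|\{a\in S_i: x_a<r\}|}.
\]
A run is abandoned if a step is impossible or would make $|S_i|>\mu_i$.
A run has at most $n$ rounds, each taking $O(n)$ time.

\begin{algorithm}[ht]
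\caption{Sweep}\label{alg:sweep}
$S_i\gets\emptyset$ for all $i\in[\ell]$\;
\While{some agent is unseated}{
  Let $x$ be the least type of an unseated agent, and $m$ the number of unseated agents of type $x$\;
  Among the taxis in $[\ell]$ with no passenger of type $x$, let $i$ be the first that minimizes $\pi_i(x)$\;
  Add $h_i$ of these $m$ agents to $S_i$ if $S_i=\emptyset$, and add all of them otherwise\;
}
\Return $(S_1,\dots,S_\ell)$\;
\end{algorithm}

\begin{lemma}\label{lem:sweep}
Given the sizes and head sizes of $\cT$, Algorithm~\ref{alg:sweep} returns $\cT$.
In the round in which taxi $i$ gets its first passengers, $m$ equals $m_i:=\sum_{j\ge i:\,s_j=s_i}h_j$.
\end{lemma}
\begin{proof}
We show by induction that each round selects the first taxi $i$ that still lacks agents of type $x$, compared with $T_i$, and gives it exactly the agents of type $x$ in $T_i$.
If the earlier rounds did so, then all agents of types below $x$ are seated as in $\cT$, and $\pi_j(x)=\phi(T_j,x)$ for every $j$.

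Taxi $i$ has no passenger of type $x$ yet, and it is cheapest by Lemma~\ref{lem:cheapest}.
If a taxi $j<i$ has no passenger of type $x$, then neither has $T_j$.
As $s_j\le s_i\le x$, this gives $s_j<x$, so taxi $j$ is strictly dearer.
Hence $i$ is selected.

Now apply Lemma~\ref{lem:cheapest}(i).
If $S_i\ne\emptyset$, then $s_i<x$, so all agents of type $x$ belong to $T_i$.
If $S_i=\emptyset$, then $s_i=x$, so $T_i$ has $h_i$ agents of type $x$, and the unseated agents of type $x$ form the heads of the $T_j$ with $j\ge i$ and $s_j=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taxis}]
There are $O(n^{2k-1})$ ways to choose $\ell\le k$ and integers $1\le h_i\le\mu_i$ with $\mu_1+\dots+\mu_\ell=n$.
For each, run Algorithm~\ref{alg:sweep} and test the output, in $O(n^2)$ time.
\end{proof}

\subsection{Capacity at most four}
\begin{theorem}\label{thm:capacity}
If $q_1\le4$, then in $O(n^5)$ time one can find a solution or conclude that there is none.
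\end{theorem}

Here the head sizes need not be guessed, because of the following inequality.

\begin{lemma}\label{lem:neighbours}
Suppose that $\mu_i=\mu_{i+1}$.
Let $u$ and $v$ be the numbers of agents of $T_i$ and of $T_{i+1}$ who travel beyond $s_i$.
If $u>0$, then $2\le u<v$.
\end{lemma}
\begin{proof}
We have $u\le v$ by \eqref{eq:order}.
An agent who travels beyond $s_i$ pays the same up to $s_i$ in any seat of the two taxis, so we compare only the rest of her trip.
If $u=v$, then both taxis have first stop $s_i$.
The first of the $2u$ remaining agents to get off envies the head of the other taxi, where there would be $u+1$ people on board instead of $u$.
If $1=u<v$, then the last agent of $T_i$ rides alone after $s_i$.
She envies the head of $T_{i+1}$, where she would have company for at least part of the way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Put $\mu_{\ell+1}=0$. We claim that
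\begin{equation}\label{eq:head}
h_i=\begin{cases}
2&\text{if $m_i=3$ and $\mu_i=\mu_{i+1}=4$,}\\
\min\{m_i,\mu_i\}&\text{otherwise.}
\end{cases}
\end{equation}
Clearly $h_i\le\min\{m_i,\mu_i\}$.
Suppose that this inequality is strict.
Then $T_i$ has a nonempty tail and $s_{i+1}=s_i$, so Lemma~\ref{lem:neighbours} gives $2\le u<v<\mu_{i+1}=\mu_i\le4$.
Thus both sizes are $4$ and $(h_i,h_{i+1})=(2,1)$.
No later coalition has first stop $s_i$, since the same argument applied to $i+1$ would give $h_{i+1}=2$.
So $m_i=3$, and we are in the first case of \eqref{eq:head}.
Conversely, in that case the inequality is strict, since $h_i=3$ would mean $u=1$.
This proves the claim.

By Lemma~\ref{lem:sweep}, Algorithm~\ref{alg:sweep} knows $m_i$ at the moment when it needs $h_i$.
Using \eqref{eq:head}, it therefore rebuilds $\cT$ from the sizes alone.
There are $O(n^3)$ nonincreasing sequences with entries in $[4]$ and sum $n$, and we try each in $O(n^2)$ time.
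\end{proof}

\subsection{Small number of types}
A \emph{plan} designates some types $\rho_1<\dots<\rho_t$ as \emph{roots}.
It partitions the agents of the other types into \emph{tails}, keeping agents of equal type together, and attaches each tail to a root smaller than all types in that tail.
\emph{Group $j$} consists of the agents of type $\rho_j$ and the $d_j\ge0$ tails attached to $\rho_j$.
By Lemma~\ref{lem:cheapest}(i), the first stops and the nonempty tails of $\cT$ form a plan.

There are at most $p!$ plans, because the $i$th smallest type has at most $i$ options.
It is a root, or it starts a tail attached to a smaller root, or it joins the tail of a smaller type that is not a root.

Given a plan and integers $c_j\ge\max\{1,d_j\}$ with sum at most $k$, define an allocation $\cB(c)$ as follows.
Group $1$ gets the first $c_1$ taxis, group $2$ the next $c_2$, and so on.
Within group $j$, the tails board distinct taxis.
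Then the agents of type $\rho_j$ board one at a time, each taking a taxi of the group with the fewest passengers.
Capacities are ignored in this construction.

\begin{algorithm}[ht]
\caption{One more taxi}\label{alg:add}
\ForEach{plan}{
  $c_j\gets\max\{1,d_j\}$ for every group $j$\;
  \While{$\sum_j c_j\le k$}{
    \lIf{$\cB(c)$ is a solution}{\Return $\cB(c)$}
    Choose a group $j$ that has an overloaded taxi or an envied agent in $\cB(c)$\;
    $c_j\gets c_j+1$\;
  }
}
\Return ``no solution''\;
\end{algorithm}

\begin{lemma}\label{lem:add}
Take the plan of $\cT$, and let $c^*_j$ be the number of taxis that group $j$ uses in $\cT$.
Suppose that $c\le c^*$ componentwise and that $c_j=c^*_j$.
Then in $\cB(c)$, group $j$ forms the same coalitions as in $\cT$, and it has no overloaded taxi and no envied agent.
\end{lemma}
\begin{proof}
Consider any group $g$.
Its coalitions in $\cT$ have a common size $\lambda_g$.
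Each of its tails has fewer than $\lambda_g$ agents, while the whole group has $c^*_g\lambda_g\ge c_g\lambda_g$ agents.
So the boarding passes through a moment at which each of its $c_g$ taxis holds exactly $\lambda_g$ agents.
At that moment, each tail rides with as many agents of type $\rho_g$ as in $\cT$.
Further boarding only lowers payments, and every agent of type $\rho_g$ ends up paying at most $\rho_g/\lambda_g$.
Thus \emph{nobody pays more in $\cB(c)$ than in $\cT$}.

In group $j$, nobody is left to board after that moment, so its coalitions are those of $\cT$.
An agent who envies a member of one of them in $\cB(c)$ would therefore also do so in $\cT$, which is impossible.
Finally, the taxis of group $j$ have indices at most $c^*_1+\dots+c^*_j$.
The taxi with this index carries $\lambda_j$ agents in $\cT$, so all of them have capacity at least $\lambda_j$.
\end{proof}

\begin{theorem}\label{thm:types}
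In $O(p!\,kn^2)$ time, Algorithm~\ref{alg:add} finds a solution or correctly reports that there is none.
In particular, the problem is fixed-parameter tractable in the number of types.
\end{theorem}
\begin{proof}
Each plan takes at most $k$ rounds of $O(n^2)$ time.
For the plan of $\cT$, we start with $c\le c^*$, and Lemma~\ref{lem:add} shows that $c_j$ is increased only when $c_j<c^*_j$.
Hence $\sum_jc_j\le\sum_jc^*_j\le k$ throughout, and the loop can end only by returning a solution.
\end{proof}

\begin{remark}[Exhaustive search is already fixed-parameter tractable]\label{rem:divisors}
Amano et al.\ introduce their semilattice to avoid trying $n^{\Omega(p)}$ size vectors.
In fact, few vectors need to be tried.
We have $\cT=\cB(c^*)$ up to the order of taxis within groups, and $c^*_j$ divides the number of agents in group $j$.
Let $\tau(N)$ be the number of divisors of an integer $N$ with prime factorization $\prod_w w^{e_w}$. Then
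\[
\frac{\tau(N)^p}{N}=\prod_w\frac{(e_w+1)^p}{w^{e_w}}\le p^{p2^p}.
\]
Indeed, a factor with $w\ge2^p$ is at most $1$, because $e+1\le2^e$.
Every factor is at most $p^p$, because $e+1\le p(\lfloor e/p\rfloor+1)\le p\,2^{e/p}$.
So each plan has at most $\max_{N\le n}\tau(N)^p\le p^{p2^p}n$ vectors of divisors.
Testing $\cB(c)$ for those on which it is defined lists \emph{all} solutions, up to the order of the taxis, in $O(p!\,p^{p2^p}n^3)$ time.
Algorithm~\ref{alg:add} is needed only for the better dependence on $p$.
\end{remark}

\section{Stable and socially optimal allocations}\label{sec:stable}
The \emph{backward greedy} allocation $(T_1,\dots,T_k)$ of \citet{AIKMO} takes the agents from the farthest to the nearest and fills taxis $1,2,\dots$ in turn.
It is computed in linear time, and it seats everybody whenever a feasible allocation exists.
The following is their Theorem~5.1.
They compare numbers of passengers pointwise to handle swaps; the same comparison handles moves as well.

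\begin{theorem}
If a feasible allocation exists, then the backward greedy allocation is socially optimal, Nash stable, and strongly swap-stable.
\end{theorem}
\begin{proof}
The sum of all payments is the integral over $r$ of the number of taxis that reach $r$.
For every $r$, the agents with $x_a\ge r$ fill the largest taxis in turn, so this number is as small as possible.

An agent gains nothing by moving to an empty taxi, and all taxis before her own are full.
So let $a\in T_i$ move or swap into a nonempty taxi $j>i$, forming a coalition $U$ there.
Then $T_i$ is full, and with $s=s(T_i)$ we have
\[
n_U\le q_j\le q_i=n_{T_i}\ \text{ on }(0,s],\qquad n_U=1\le n_{T_i}\ \text{ on }(s,x_a].
\]
Hence $a$ does not gain, which proves Nash stability.
If she swaps with $b\in T_j$ and does not lose, then $n_U=q_i$ on $(0,s]$.
Since $x_b\le s$, we get $n_{T_j}=n_U=q_i$ on $(0,x_b]$.
So $b$ already pays $x_b/q_i$ and cannot gain in taxi $i$.
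\end{proof}

\section{Conclusion}
The three tractable cases of envy-free ride allocation rest on two facts.
A solution is determined by the sizes of its coalitions and of their heads.
And once the tails are known, a group that is overloaded or envied, while no group has too many taxis, must have too few.
Our arguments do not settle the complexity of the general problem, or of any fixed capacity above four; both were left open by \citet{AIKMO}.

\begin{thebibliography}{9}

\bibitem[Amano et~al.(2020)]{AIKMO}
Y.~Amano, A.~Igarashi, Y.~Kawase, K.~Makino, and H.~Ono.
Fair ride allocation on a line.
arXiv:2007.08045, 2020.
Journal version: \emph{ACM Transactions on Economics and Computation} 13(1), 2025, doi:10.1145/3708491.

\bibitem[Foley(1967)]{Foley}
D.~K. Foley.
Resource allocation and the public sector.
\emph{Yale Economic Essays} 7:45--98, 1967.

\bibitem[Hardy and Wright(1979)]{HW}
G.~H. Hardy and E.~M. Wright.
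\emph{An Introduction to the Theory of Numbers}, 5th edition.
Oxford University Press, 1979.

\bibitem[Hochbaum and Naor(1994)]{HN}
D.~S. Hochbaum and J.~Naor.
Simple and fast algorithms for linear and integer programs with two variables per inequality.
\emph{SIAM Journal on Computing} 23(6):1179--1192, 1994.

\bibitem[Littlechild and Owen(1973)]{LO}
S.~C. Littlechild and G.~Owen.
A simple expression for the Shapley value in a special case.
\emph{Management Science} 20(3):370--372, 1973.

\bibitem[Shapley(1953)]{Shapley}
L.~S. Shapley.
A value for $n$-person games.
In \emph{Contributions to the Theory of Games II}, pages 307--317. Princeton University Press, 1953.

\end{thebibliography}
\end{document}
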